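\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Fano 4-folds having two (3,1)-type extremal contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth Fano 4-fold with two elementary contractions, each sending
a divisor to a curve. We show that if the two divisors meet, then $X$ belongs to
one of exactly three families, of anticanonical degrees 305, 106 and 53.
No smoothness is required of the divisors or of the targets.
We also solve the corresponding problem in every dimension when one of the
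contractions is a smooth blow-up with a centre of any positive dimension:
the centre is always a complete intersection.
\end{abstract}

\section{Introduction}

The classification of Fano 3-folds by S.\ Mori and S.\ Mukai (\cite{MM}) rests on
comparing two extremal contractions of the same variety. In this paper we make
such a comparison in higher dimension. A birational contraction is of
$(i,j)$-type if its exceptional locus has dimension $i$ and the image of this locus has
dimension $j$.

Let $X$ be a Fano manifold of dimension $n$, and let $\pi:X\to Y$ and $\varphi:X\to Z$
be distinct elementary contractions of $(n-1,a)$-type and $(n-1,b)$-type, with
exceptional divisors $E$ and $F$. Put $C:=\pi(E)$ and $B:=\varphi(F)$.
Since $E\cap F$ is finite over $C\times B$, the divisors can meet only if $a+b\geq n-2$.

\medskip
{\it Problem.} Describe $X$ when $E\cap F\neq\varnothing$ and $a+b=n-2$.
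\medskip

For contractions of a divisor to a point we refer to \cite{BCW} and \cite{CD}, and we
assume $a,b\geq 1$. The first case is then that of two $(3,1)$-type contractions of a
4-fold. A single such contraction is described by H.\ Takagi (\cite{Tk}).
T.\ Tsukioka (\cite{T1}) proved that if both $Y$ and $F$ are smooth, then $Y\simeq\PP^4$
and $C$ is an elliptic quartic, and he asked whether the smoothness of $F$ is needed.
C.\ Casagrande (\cite{Ca}) showed that $\rho(X)=2$ without these assumptions.
Other classification results for $(n-1,1)$-type contractions are in \cite{S}, \cite{T2}
and \cite{T3}.

We solve the problem completely for $n=4$. Two further families appear, in which both
$Y$ and $Z$ are singular. For $t=1,2$, let $X_t$ be the blow-up of
$P_t:=\PP(1,1,1,1,t)$ along a smooth complete intersection curve of type $(1,2,2)$
lying in the smooth locus. Let $E_t$ be the exceptional divisor and $H$ the pull-back of
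$\OO(1)$.

\begin{theo}\label{four}
A smooth Fano 4-fold $X$ has two distinct elementary contractions of $(3,1)$-type whose
exceptional divisors meet if and only if it is one of the following:
\begin{itemize}
\item[(1)] $X_1$, the blow-up of $\PP^4$ along an elliptic quartic;
\item[(2)] a double cover of $X_1$ branched along a smooth member of $|4H-2E_1|$;
\item[(3)] a double cover of $X_2$ branched at the singular point and along a smooth
member of $|6H-2E_2|$ avoiding this point.
\end{itemize}
The degrees $(-K_X)^4$ are $305$, $106$ and $53$ respectively.
\end{theo}

By a smooth blow-up we mean the blow-up of a smooth projective variety along a smooth
connected subvariety. When $\pi$ is of this form, we can treat all $n$, $a$ and $b$.

\begin{theo}\label{all}
Let $\pi:X\to Y$ be a smooth blow-up with centre $C$ of dimension $a$, where
$n=\dim X$ and $1\leq a\leq n-3$. Put $b:=n-2-a$. The following are equivalent:
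\begin{itemize}
\item[(i)] $X$ is Fano and has an elementary contraction $\varphi$ of $(n-1,b)$-type
such that $E$ is $\varphi$-ample;
\item[(ii)] $\Pic Y=\Z H$ and $-K_Y=i_YH$ with $H$ ample, and $C$ is the complete
intersection of one member of $|m_0H|$ and $b+1$ members of $|mH|$, where $0<m_0<m$ and
$(b+1)m<i_Y$.
\end{itemize}
In this case $\dim C\geq n/2-1$. Equality holds only if $Y\simeq\PP^n$ and $C$ is cut out
by a hyperplane and $n/2$ hyperquadrics.
\end{theo}

The theorem of \cite{T1} is the case $n=4$ with $F$ smooth. The varieties in the two
theorems are constructed in Section \ref{examples}. Theorem \ref{all} is proved in
Section \ref{proofall}, and is used in Section \ref{prooffour} to prove Theorem
\ref{four}. Both proofs start from the next lemma.

\begin{lem}\label{basic}
Let $X,\pi,\varphi$ be as above, with $a,b\geq1$, $a+b\leq n-2$ and
$S:=E\cap F\neq\varnothing$. Let $e$ and $f$ be curves contracted by $\pi$ and $\varphi$
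respectively. Then $a+b=n-2$, and $\psi:=(\pi,\varphi):S\to C\times B$ is finite and
surjective on every component. Moreover $\rho(X)=2$, and
$$
F\cdot e>0,\qquad E\cdot f>0,\qquad (F\cdot e)(E\cdot f)>(E\cdot e)(F\cdot f).
$$
\end{lem}

\begin{proof}
No curve is contracted by both maps, and every component of $S$ has dimension at least
$n-2$. This gives the first assertion. A fiber of $E\to C$ has dimension at least $b+1$
at each point and meets $F$ in dimension $b$. Hence $F\cdot e>0$, and similarly
$E\cdot f>0$.

The fibers of $S\to B$ dominate $C$, so the classes of curves in $E$ span the plane
generated by $e$ and $f$. By \cite{Ca} Theorem 3.2, a Fano manifold has Picard number 2
if it contains a prime divisor whose curves span a plane and which is positive on an
extremal ray of $(n-1,b)$-type with $1\leq b\leq n-3$. Thus $\rho(X)=2$. Finally, the
non-zero effective divisor $(F\cdot e)E-(E\cdot e)F$ is zero on $e$, so it is positive
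on $f$.
\end{proof}

We work over $\C$, and $\PP(V)$ parametrizes one-dimensional quotients. The intersection
$S$ carries its scheme structure. It is a local complete intersection, but may a priori be
reducible or non-reduced. Points of $C$ are always called $y$ and points of $B$ are
always called $z$; the fibers over them are $E_y$, $S_y$ and $F_z$, $S_z$. Line bundles are
written additively, and pull-backs are often omitted.

\section{Examples}\label{examples}

{\bf Example 1.} Let $C=F'\cap D_0\cap\dots\cap D_b$ be as in Theorem \ref{all} (ii),
with $F'\in|m_0H|$. The divisor $F'$ is smooth along $C$, and each of its components is
ample and so meets $C$. Hence $F'$ is prime. Its strict transform $F\sim m_0H-E$ is the
blow-up of $F'$ along $C$, and the $D_i$ define a surjective morphism $F\to\PP^b$. The
divisor
$$
L:=mH-E\sim F+(m-m_0)H
$$
restricts on $F$ to the pull-back of $\OO_{\PP^b}(1)$. So $L$ is nef, and it vanishes
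exactly on the curves in the fibers of $F\to\PP^b$. Since
\begin{equation}\label{canonical}
-K_X=(i_Y-(b+1)m)H+(b+1)L,
\end{equation}
$X$ is Fano, and $L$ defines an $(n-1,b)$-type contraction for which $E$ is relatively
ample. This proves (ii)$\Rightarrow$(i). The variety $X_1$, which is the example of
\cite{T1}, is a special case.

\medskip
{\bf Example 2.} On $X_t$, the divisors $2H$ and $L:=2H-E_t$ are Cartier and
base-point-free. As in Example 1, $L$ contracts the strict transform of the hyperplane
containing the centre onto $\PP^1$. The system
$$
|(2t+2)H-2E_t|=|2L+(2t-2)H|
$$
is base-point-free. Take a smooth member avoiding $\Sing X_t$. It is the strict transform
of a hypersurface $\{\Phi=0\}\subset P_t$. Put
$$
Y:=\{w^2=\Phi\}\subset\PP(1,1,1,1,t,t+1),
$$
and let $X$ be the normalization of $X_t$ in $\C(Y)$. This is the double cover meant in
Theorem \ref{four}. It is smooth, because $Y$ is smooth over the vertex of $P_2$. Let $E$
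be the pull-back of $E_t$. Then $-K_X=3H-E=H+L$ is ample.

The map $\pi:X\to Y$ contracts $E$ to a copy $C$ of the centre. The fibers of $E\to C$
are quadric surfaces, namely double planes branched along the conics given by a section of
$\Sym^2N^*_{C/P_t}\otimes\OO(2t+2)$. The discriminant is a section of $\OO_C(6t-4)$, so
some fiber is singular. All curves in a singular quadric are numerically proportional,
and lines in the other fibers specialize to lines in it. Hence $\pi$ is elementary. By
the Lefschetz theorem $\rho(Y)=1$, so $\rho(X)=2$. Thus $L$ defines a second elementary
contraction of $(3,1)$-type, whose exceptional divisor meets $E$.

On $X_t$, the numbers $H^{4-j}L^j$ for $j=0,\dots,4$ are $\frac1t(1,2,4,4,4)$. This gives
$(H+2L)^4=305$ in case (1), and $2(H+L)^4=106/t$ in cases (2) and (3).

\section{Proof of Theorem \ref{all}}\label{proofall}

The next lemma replaces the smoothness of $F$. Its proof is a global form of the
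Tschirnhaus transformation.

\begin{lem}\label{tangent}
Let $U$ be a smooth variety, $E\subset U$ a smooth divisor and $M\subset E$ a smooth
irreducible divisor. Let $D$ be an effective divisor on $U$ with $D|_E=pM$ near $M$,
where $p\geq1$. Assume that $M$ is covered by complete curves $\Gamma$ with
$E\cdot\Gamma>0\geq D\cdot\Gamma$. Then exactly one component of $D$ contains $M$, and its
multiplicity in $D$ is $p$.
\end{lem}

\begin{proof}
Consider $0\to\epsilon\to N^*_{M/U}\to\lambda\to0$, where $\epsilon=\OO_M(-E)$ and
$\lambda^{\otimes p}=\OO_M(-D)$. Let $\mu\leq p$ be the multiplicity of $D$ along $M$.
The initial form of $D$ is a non-zero section $\sigma$ of
$\Sym^\mu N^*_{M/U}\otimes\lambda^{\otimes(-p)}$. This bundle has a filtration with
quotients $\epsilon^{\otimes i}\otimes\lambda^{\otimes(\mu-i-p)}$, $0\leq i\leq\mu$.
Those with $i>0$ are negative on the curves $\Gamma$ and so have no sections. Hence a
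global section is determined by its image in $\lambda^{\otimes(\mu-p)}$.

In particular the image of $\sigma$ is non-zero. It is the term of order $\mu$ in the
equation of $D|_E$, so $\mu=p$. Locally, up to a unit,
$\sigma=x^p+c\,x^{p-1}u+\cdots$, where $u$ generates $\epsilon$ and $x$ lifts a generator
of $\lambda$. The line spanned by $x+cu/p$ is independent of the choices, and so it splits
the exact sequence. The $p$-th power of this splitting is a global section with the same
image as $\sigma$, hence equal to $\sigma$.

Blow up $M$, and let $E'$ be the exceptional divisor and $D'$ the strict transform of $D$.
We have shown that $D'|_{E'}=pM'$ for a section $M'$ of $E'\to M$ disjoint from the strict
transform of $E$. The lift $\Gamma'\subset M'$ of $\Gamma$ satisfies
$E'\cdot\Gamma'=E\cdot\Gamma>0$ and $D'\cdot\Gamma'=(D-pE)\cdot\Gamma<0$.
So the process can be repeated indefinitely, and the multiplicity stays equal to $p$.

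Over the generic point of $M$ these are point blow-ups of a regular surface, which
eventually make the strict transform of $D_{red}$ smooth. Thus some component of $D$
through $M$ has multiplicity $p$. Since $D|_E=pM$, there is no other.
\end{proof}

The following extends \cite{T1} Lemma 2.

\begin{lem}\label{subbundle}
In the situation of Lemma \ref{basic}, assume that $C$ is smooth and that $E=\PP(V)$ for
a vector bundle $V$ on $C$. Let $e$ be a line in a fiber, and let $L$ be the $\Q$-divisor
with $L\cdot e=1$ and $L\cdot f=0$. Then $F\cdot e=1$, the scheme $S$ is a
$\PP^b$-subbundle of $E$, and $-K_{S/C}\equiv(b+1)L$.
\end{lem}

\begin{proof}
Let $T\to C$ be a non-constant map from a smooth projective curve, and denote base change
by a subscript $T$. After a $\Q$-twist of $V_T$, the nef class $L$ is the tautological
class of $E_T$. It is big, because $E_T\to Z$ is generically finite. So the
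Harder--Narasimhan slopes of $V_T$ are non-negative and not all zero. Let $V_0$ be the
quotient of $V_T$ by its part of positive slope.

A curve in $E_T$ with $L$-degree zero gives a quotient line bundle of degree zero of a
pull-back of $V_T$, so it lies in $\PP(V_0)$. The divisor $S_T$ has dimension $b+1$ and
maps to $B$, so it is covered by such curves. Hence its support is $\PP(V_0)$.

Thus every $S_y$ is supported on a hyperplane, and $F|_E=pM$ for a $\PP^b$-subbundle $M$.
Apply Lemma \ref{tangent} to $D=F$ and the curves in the fibers of $M\to B$. As $F$ is
reduced, $p=1$. The last assertion holds because $\deg V_0=0$ for every $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Assume (i). Lemmas \ref{basic} and \ref{subbundle} apply. Since $\rho(Y)=1$ and $-K_Y$ is
big, $Y$ is Fano and $\Pic Y=\Z H$ with $H$ ample. Put $F':=\pi(F)\in|m_0H|$. By Lemma
\ref{subbundle}, $F'$ is smooth along $C$, and $F$ is its blow-up along $C$, with
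exceptional divisor $S$. By the Lefschetz theorems for the ample divisor $F'$, we have
$\Pic F'=\Z H$ and $\pi_1(F)=\pi_1(F')=1$.

The set $\Sing F$ is disjoint from the $\varphi$-ample divisor $E$, so it is finite over
$B$. It has codimension at least $a+1\geq2$ in $F$, and so $F$ is normal.

\smallskip
{\it Step 1. We have $S=(\widetilde C\times\PP^b)/G$, where the finite group $G$ acts
freely on $\widetilde C$ and faithfully on $\PP^b$.}

A general fiber of $S\to B$ is smooth with trivial normal bundle. Its ramification divisor
over $C$ is the restriction of $K_{S/C}$, which is numerically trivial. So it is \'etale
over $C$.

Take $b+2$ general points of one fiber $S_y$, and the components of the fibers of $S\to B$
through them. Over a connected \'etale Galois cover $\widetilde C\to C$ they give $b+2$
sections of $S\times_C\widetilde C=\PP(\widetilde V)$, forming a projective frame over one
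point. The corresponding quotient line bundles $Q_i$ satisfy
$(b+1)Q_i\equiv\det\widetilde V$. For any $b+1$ of them, the determinant of
$\widetilde V\to\bigoplus Q_i$ is therefore a non-zero section of a numerically trivial
line bundle, and vanishes nowhere. So the sections form a frame everywhere, and
$\PP(\widetilde V)=\widetilde C\times\PP^b$.

The Galois group acts diagonally, since maps $\widetilde C\to\mathrm{PGL}_{b+1}$ are
constant. We divide by the subgroup acting trivially on $\PP^b$.

\smallskip
{\it Step 2. The group $G$ is trivial.}

Let $\varphi':F\to B'$ be the Stein factorization of $F\to B$. Its general fiber is a
normal variety of dimension $a+1\geq2$, on which $S$ cuts an ample, hence connected,
divisor. So $S\to B'$ is the Stein factorization of $S\to B$, and $B'=\PP^b/G$. All fibers
of $\varphi'$ have dimension $a+1$, since those of $S\to B'$ have dimension $a$.

Let $\widetilde F$ be the normalization of $F$ in the field
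$\C(F)\otimes_{\C(B')}\C(\PP^b)$. The cover $\widetilde F\to F$ has degree $|G|$. It is
\'etale outside $\varphi'^{-1}(\Delta)$, where $\Delta$ is the branch locus of
$\PP^b\to B'$.

A prime divisor $R\subset\varphi'^{-1}(\Delta)$ dominates a divisorial component
$\Delta_0$ of $\Delta$, and so does $R\cap S$. Let $\nu$ be the ramification index of
$\PP^b\to B'$ over $\Delta_0$, and shrink $B'$ around the generic point of $\Delta_0$. By
Step 1, $D:=\varphi'^*\Delta_0$ restricts on $S$ to $\nu$ times a smooth divisor. The
latter is covered by complete curves $\Gamma$ with $(S\cdot\Gamma)_F>0=D\cdot\Gamma$. By
Lemma \ref{tangent}, applied in the smooth locus of $F$, the multiplicity of $R$ in $D$ is
$\nu$. By Abhyankar's lemma, $\widetilde F\to F$ is unramified at the generic point of $R$.

We now use purity (\cite{SGA} Expos\'e X, Th\'eor\`eme 3.4): \'etale covers extend across
codimension $\geq2$ on a smooth variety, and across codimension $\geq3$ on a local complete
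intersection. By the first statement, the branch locus of $\widetilde F\to F$ lies in
$\Sing F\cap\varphi'^{-1}(\Delta)$. This set has dimension at most $b-1$, hence codimension
at least $a+2\geq3$. By the second statement the cover is \'etale. As $F$ is simply
connected, $G=1$.

\smallskip
{\it Step 3. Conclusion.}

Now $S=C\times\PP^b$ and $B'=\PP^b$. The line bundle $\varphi'^*\OO(1)+S$ is trivial on
the fibers $S_y$, so it comes from $F'$ and equals $mH$ with $m\in\Z$. The coordinates of
$\PP^b$ give $b+1$ sections of $\OO_{F'}(mH)$ with common zero set $C$. They restrict to a
basis of $H^0(S_y,\OO(1))=N^*_{C/F',y}$ for every $y$, so they generate the ideal of $C$
in $F'$. They lift to $Y$, because $H^1(Y,(m-m_0)H)=0$ by Kodaira vanishing. Thus $C$ is a
complete intersection of the required form.

We have $(m_0H-E)\cdot f<0=(mH-E)\cdot f$, so $m_0<m$. By (\ref{canonical}),
$-K_X\cdot f>0$ means $(b+1)m<i_Y$. This proves (ii).

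Finally $2(b+1)+1\leq i_Y\leq n+1$, and $i_Y=n+1$ only for $\PP^n$ (\cite{KO}). So
$b\leq n/2-1\leq a$, and equality forces $Y\simeq\PP^n$, $m=2$ and $m_0=1$.
\end{proof}

\section{Proof of Theorem \ref{four}}\label{prooffour}

Let $n=4$ and $a=b=1$. By \cite{Tk} (see also \cite{AW} Theorem 4.1), $C$ is smooth, $E$
is normal, and $\pi$ is the blow-up along $C$, with $I_C\OO_X=\OO_X(-E)$. Moreover $\pi$
is of one of three kinds, where $e$ is a line in a fiber:
\begin{itemize}
\item[(a)] $E\to C$ is a $\PP^2$-bundle, $E\cdot e=-1$, and $Y$ is smooth;
\item[(b)] $E\to C$ is a $\PP^2$-bundle, $E\cdot e=-2$ and $K_X\cdot e=-1$;
\item[(c)] $V:=\pi_*\OO_E(-K_X)$ has rank 4, $E\subset\PP(V)$ is a flat family of quadric
surfaces with irreducible general member, $E\cdot e=K_X\cdot e=-1$, and $Y$ is singular
along $C$.
\end{itemize}
The same holds for $\varphi$, with a line $f$. Let $h,l$ be the nef $\Q$-divisor classes
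with $h\cdot f=l\cdot e=1$ and $h\cdot e=l\cdot f=0$. They come from $Y$ and $Z$
respectively, and need not a priori be integral. We put
$$
p:=F\cdot e,\quad q:=E\cdot f,\quad d:=h\cdot C,\quad d':=l\cdot B,\quad g:=g(C).
$$
Since $S$ is Cohen--Macaulay, $\psi:S\to C\times B$ is flat. Let $\delta$ be its degree.

\begin{lem}\label{rr}
Let $\pi$ be of kind (c) and $\varphi$ of kind (b) or (c). Put $\beta:=-F\cdot f$, so that
$-K_X=h+l$, $E=qh-l$ and $F=pl-\beta h$. Then $Ehl^2=2d$ and $El^3=2\beta d/p$. For a line
bundle $ih+jl$ on $X$ we have
\begin{equation}\label{chiE}
\chi(E,ih+jl)=(j+1)\Big[1-g+d\Big(i(j+1)-\frac{(q-1)j}{2}+\frac{\beta j(j+2)}{3p}\Big)\Big].
\end{equation}
Moreover
\begin{equation}\label{chiS}
\chi(\OO_S)=p(1-g)+(p-1)d\Big(\frac{p(q-1)}{2}-\frac{\beta(2p-1)}{3}\Big).
\end{equation}
\end{lem}

\begin{proof}
We have $h^2E\equiv l^2F\equiv0$ and $l^2E_y=2$, which give the intersection numbers. For
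$D=ih+jl$ write $D-(K_X+E)/2=xh+x'l$, so that $x=i-(q-1)/2$ and $x'=j+1$. By Riemann--Roch
and Serre duality, $\chi(E,D)$ is an odd polynomial in $(x,x')$ with cubic part
$dxx'^2+\beta dx'^3/(3p)$. Its linear part is determined by the values
$\chi(E,ih)=id+1-g$. This gives (\ref{chiE}). Then (\ref{chiS}) follows from
$\chi(\OO_S)=\chi(\OO_E)-\chi(E,-F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
The listed varieties have the required contractions by Section \ref{examples}.
Conversely, if $\pi$ or $\varphi$ is of kind (a), then Lemma \ref{basic} and Theorem
\ref{all} give case (1). We assume that neither is.

\smallskip
{\it Step 1. Both contractions are of kind (c).}

Suppose that $\varphi$ is of kind (b). By Lemma \ref{subbundle}, $q=1$ and $S$ is a
$\PP^1$-bundle over $B$. Its fibers are lines dominating $C$, so $g=0$ and $d=1/\delta$.
Lemma \ref{basic} gives $p>2$, so $\pi$ is of kind (c) by Lemma \ref{subbundle}. From
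$K_S=-2h+(p-2)l$ and $Shl=2pd$ we get $\chi(\OO_S)=K_S^2/8=-p(p-2)d$. Comparison with
(\ref{chiS}) yields $3p\delta=p^2+2$. So $p$ divides 2, a contradiction.

\smallskip
{\it Step 2. Up to symmetry, $(p,q)=(1,2)$.}

We have $Shl=2pd=2qd'=\delta dd'$ and $(pq-1)h=pE+F$. Hence
\begin{equation}\label{numbers}
d=\frac{2q}{\delta},\qquad d'=\frac{2p}{\delta},\qquad
h^4=\frac{Fh^3}{pq-1}=\frac{4p}{q\delta(pq-1)}.
\end{equation}
Let $k$ be the least positive integer with $kh\in\Pic X$. As $h+l\in\Pic X$, the same
integer works for $l$. Since $E-K_X=(q+1)h$ and $F-K_X=(p+1)l$, it divides $p+1$ and
$q+1$. As $k^4h^4\in\Z$, we get $q\mid4p$, and by symmetry $p\mid4q$. So we may assume
$q\in\{p,2p,4p\}$.

The case $q=p$ is excluded by Proposition \ref{symmetric} below. If $q=4p$, then $k\mid3$
and $(2p-1)(2p+1)\mid k^4$. This forces $p=1$ and $k=3$, contradicting $k\mid p+1$. So
$q=2p$ and $k=1$. The integrality of $h^4=2/(\delta(2p^2-1))$ now gives $p=1$ and
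$\delta\in\{1,2\}$.

\smallskip
{\it Step 3. The double cover.}

Put $t:=\delta$. The curve $B$ is rational, because it is dominated by the conics $S_y$.
Formula (\ref{chiS}) for $\pi$ and for $\varphi$ gives $1-g=\chi(\OO_S)=2-2/t$. So
$(g,d)=(1,4)$ if $t=1$, and $(g,d)=(0,2)$ if $t=2$.

We have $h=\pi^*H$ for an ample Cartier divisor $H$ on the terminal 4-fold $Y$, with
$-K_Y=3H$ and $H^4=2/t$. By Fujita's theorem on del Pezzo varieties (see \cite{KP} Theorem
1.2), $Y$ is a hypersurface $\{w^2=\Phi\}$ of degree $2t+2$ in the smooth locus of
$\PP(1,1,1,1,t,t+1)$.

We have $h-E=F$, and $F-K_X=2l$ is nef and big. By Kawamata--Viehweg vanishing,
$H^0(Y,H)\to H^0(C,H)$ is surjective, with one-dimensional kernel $H^0(X,F)$. So the
coordinates of weight one embed $C$ in a hyperplane, as an elliptic quartic or as a conic.
For $t=2$, the coordinate of weight two agrees on the conic with a quadratic form. In both
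cases $Y\to P_t$ maps $C$ isomorphically onto a complete intersection $C_t$ of type
$(1,2,2)$ in the smooth locus of $P_t$.

Since $Y$ is singular along $C$, we have $\Phi\in I_{C_t}^2$. Thus $w$ is integral over
$I_{C_t}\OO_Y$, and $I_{C_t}\OO_X=I_C\OO_X=\OO_X(-E)$. We obtain a morphism $X\to X_t$ of
degree 2 under which $E_t$ pulls back to $E$. It is finite, since $-E$ is $\pi$-ample. Its
branch divisor avoids $\Sing X_t$, has class $(2t+2)H-2E_t$ by the Hurwitz formula, and is
smooth because $X$ is. These are cases (2) and (3).
\end{proof}

We still have to exclude the symmetric case.

\begin{prop}\label{symmetric}
If both contractions are of kind (c), then $p\neq q$.
\end{prop}

\begin{proof}
Assume $p=q$. Then $p\geq2$ by Lemma \ref{basic}, and $E+F=-(p-1)K_X$. By (\ref{numbers}),
$$
d=d'=\frac{2p}{\delta},\qquad h^4=l^4=\frac{4}{\delta(p^2-1)}.
$$
In particular $k\neq1$. Put $N:=-K_X|_S$, so that $\omega_S=(p-2)N$. Lemma \ref{rr} gives
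\begin{align}
\chi(\OO_S)&=p(1-g)+\tfrac16(p-1)(p-2)(3p-1)d,\label{chiS2}\\
\deg V&=2g-2+d(5-p+2/p).\label{degV}
\end{align}
By (\ref{chiS2}) and symmetry, $g(B)=g$. The numbers $(-K_X)^3E=(12p+4)/\delta$ and
$(p+1)d=2p(p+1)/\delta$ are integers, so $\delta\mid8$. Also
$$
K_X^4=\frac{2(-K_X)^3E}{p-1}=\frac{24}{\delta}+\frac{32}{\delta(p-1)}
$$
is an integer. Together with $\delta\mid2p(p+1)$, this leaves
\begin{equation}\label{cases}
\delta\leq2,\qquad\mbox{or}\qquad(p,\delta)\in\{(2,4),(3,4),(3,8),(5,4),(9,4)\}.
\end{equation}

{\it Step 1. Four general facts.} Fix fibers $A$ of $S\to C$ and $A'$ of $S\to B$, so that
$N=d(A+A')$ in $H^2(S,\Q)$. Each fact also holds with $\pi$ and $\varphi$ interchanged.

\smallskip
(A) {\it If a component of a general $S_z$ has degree $s$, then $s/d\in\Z$ and
$2g-2\leq d(s/2-2)\leq d(p-2)$.}

Indeed, the component has degree $s/d$ over $C$. It lies on an irreducible quadric, so its
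genus is at most $(s/2-1)^2$. Apply the Hurwitz formula, and note that $s\leq2p$.

\smallskip
(B) {\it Let $T$ be $S$ or some $S_z$, and assume it reduced. If $M\equiv cN$ is a line
bundle on $T$, then every non-zero subsheaf of $\pi_*M$ has slope at most $cd$.}

Indeed, the maximal destabilizing subsheaf stays semistable on the normalization of any
component of a fiber $S_z$, and on one such component of $T$ it maps non-trivially to $M$.

\smallskip
(C) {\it If the class of $jN$ in $H^2(S,\Z)$ is a pull-back from $C\times B$, then
$k\mid j$.}

The group $H^2(C\times B,\Z)$ is torsion-free and $\psi^*$ is injective over $\Q$. So
$jd\in\Z$ and $jN=jd(A+A')$ in $H^2(S,\Z)$. Thus the classes $jdE_y$ on $E$ and
$-jK_X-jdF_z$ on $F$ agree on $S$, and by Mayer--Vietoris they come from $E\cup F$. The
complement of $E\cup F$ is a smooth affine 4-fold, so
$H^2(E\cup F,\Z)=H^2(X,\Z)=\Pic X$ by the Lefschetz theorem. The resulting line bundle has
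degree $0$ on $e$ and $j$ on $f$, so it is $jh$.

\smallskip
(D) {\it If $g=0$ and $\delta>1$, then $S$ is reduced.}

Suppose that $E$ is singular along a curve $\Gamma$, of degree $c\geq0$ over $C$. Then
$\Omega_X|_\Gamma\simeq\Omega_E|_\Gamma\simeq\Omega_{\PP(V)}|_\Gamma$. Taking degrees gives
$-3K_X\cdot\Gamma=c(\deg V-2)$. So $c>0$, and $3d\leq\deg V-2$ because
$-K_X\cdot\Gamma\geq h\cdot\Gamma=cd$. By (\ref{degV}) this reads $4\leq d(2-p+2/p)$,
which forces $p=2$ and $\delta=1$. Hence $E$, and likewise $F$, has isolated singularities.

If $S$ is not reduced, it is generically non-reduced along a component. A general curve in
this component contracted by $\pi$ avoids $\Sing E\cup\Sing F$, and $E$ and $F$ are tangent
along it. So $E$ and $F$ have the same degree on it, contradicting $E\cdot e<0<F\cdot e$.

\smallskip
{\it Step 2. The cases $\delta\leq2$ and $p=2$.}

If $\delta\leq2$, then $\psi$ is an isomorphism or a flat double cover, so
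$\omega_S=(p-2)N$ is a pull-back from $C\times B$. So is $(p+1)N$. By (C) we get $k=3$.
Then $3\mid p+1$ and $p^2-1\mid4\cdot3^4$, whence $p=2$.

Let $p=2$. Then $\omega_S$ is trivial, $d=4/\delta$ is an integer, and $g\leq1$ by (A). Put
$\theta:=N-d(A+A')$. By (C), it suffices for a contradiction to show that $\theta=0$ in
$H^2(S,\Z)$.

If $g=0$, then $\delta>1$ because $\omega_S$ is trivial. So $S$ is reduced, and it is
connected. Since $\chi(\theta)=\chi(\OO_S)=2$, one of $\pm\theta$ has a non-zero section,
and so $\theta$ is trivial.

If $g=1$, the general $S_y$ and $S_z$ have no rational component. So they are smooth
elliptic quartics, \'etale over $B$ and $C$ respectively. The discriminant divisor of
$\psi$ then misses the general fibers of both projections, and is empty. Hence $S$ is an
abelian surface, and $H^2(S,\Z)$ is torsion-free.

\smallskip
{\it Step 3. The case $p=3$, $\delta\in\{4,8\}$.}

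Here $\omega_S=N$ and $d=6/\delta$. By (A), $g\leq1$, and the components of a general $S_y$
have degree 3 or 6, with only degree 6 possible if $g=1$. So $S$ is integral if $g=1$, and
reduced by (D) if $g=0$. A general $S_y$ is a canonical curve of arithmetic genus 4. It is
either integral or a union of two twisted cubics meeting in a scheme of length 5.

Let $\Theta$ be any line bundle with $\Theta\equiv N/3$. Such bundles exist: take $N-A-A'$
if $\delta=4$, and $A+A'-N$ if $\delta=8$. By (\ref{chiS2}) and $N^2=72/\delta$,
$$
\chi(\Theta)=8/\delta+3(1-g).
$$
Put $P:=\pi_*\Theta$ and $P':=\pi_*(N-\Theta)$. By Riemann--Roch on $S_y$, their ranks are
$r$ and $r+1$ for some $r$. A non-zero section of $\Theta|_{S_y}$ cannot vanish on a
component, by the description of $S_y$. Its zero scheme thus has length 2, and imposes two
conditions on the very ample system $|\omega_{S_y}|$. Hence $r\leq1$.

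By (B), $\deg P\leq0$, and subsheaves of $P'$ have slope at most $4/\delta$. Relative
duality gives $P'=\mathcal{H}om(R^1\pi_*\Theta,\omega_C)$, and so
$$
8/\delta+3(1-g)\leq\chi(P)+\chi(P')=\deg P+\deg P'+(2r+1)(1-g).
$$
Therefore, for every $\Theta\equiv N/3$,
\begin{equation}\label{PP}
\begin{array}{l}
P\mbox{ is a line bundle of degree }0,\\
P'\mbox{ is semistable of rank 2 and degree }8/\delta.
\end{array}
\end{equation}

Let $\delta=8$. Then $P'$ has odd degree, so $g=1$. Apply (\ref{PP}) to the twists of
$\Theta$ by $\Pic^0B$. We find infinitely many $\eta\in\Pic^0(C\times B)$ with
$\Theta+\eta$ effective. Let $\Gamma$ be one of these effective divisors. As $\Theta$ is
ample with $\Theta^2=1$, the curve $\Gamma$ is integral, of arithmetic genus 3.

The divisor $\psi_*\Gamma$ is ample, so $\Pic^0(C\times B)\to\Pic^0\Gamma$ has finite
kernel. Let $J$ be its image, an abelian surface. The other effective divisors cut out
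infinitely many smooth points $x\in\Gamma$ with $\OO_\Gamma(x)\in\Theta|_\Gamma+J$. This
condition is closed, so it holds for all smooth points. Their differences generate
$\Pic^0\Gamma$. Hence $J=\Pic^0\Gamma$, which has dimension 3, a contradiction.

Let $\delta=4$, and put $\theta:=2N-3A-3A'\equiv0$. For $z\in B$, take
$\Theta=N-\theta-A-S_z$. A bundle of rank 2 and degree 2 on a curve of genus at most 1
contains a line bundle of degree 1. So by (\ref{PP}) there is $\eta\in\Pic^0C$ with
$$
h^0(S,\theta+\eta+S_z)\geq2-g.
$$
Then $\theta+\eta$ is trivial on the reduced fibers of $S\to B$. This leaves finitely many
possibilities for $\eta$, and shows that $Q:=\varphi_*(\theta+\eta)$ is a line bundle. For
one $\eta$ we have $h^0(B,Q+z)\geq2-g$ for infinitely many $z$, so $\deg Q\geq0$. As
$\theta\equiv0$, the injection $\varphi^*Q\to\theta+\eta$ is an isomorphism. By (C), $k=2$.

Thus $2h=\pi^*H$ with $H$ Cartier, $-K_Y=2H$, $H^4=2$ and $H\cdot C=3$. Riemann--Roch and
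vanishing give $h^0(Y,H)=H^4/2+4=5$, while $h^0(C,H)\leq4$. So $2h-E=l-h$ is effective.
But it is non-zero and $(l-h)(h+l)^3=0$, a contradiction.

\smallskip
{\it Step 4. The cases $p\in\{5,9\}$, $\delta=4$: the anticanonical system.}

Here $d=p/2$, and $K_X^4=8$ or $7$ respectively. By Serre duality,
$\chi(-jK_X)=1+cu+K_X^4u^2/24$ with $u=j(j+1)$ and a constant $c$. The constant is
determined by (\ref{chiS2}) and
$$
\chi((p-1)K_X)=\chi(-E-F)=1-2(1-g)+\chi(\OO_S).
$$
We find
$$
h^0(-K_X)=\frac{13-g}{2}\quad(p=5),\qquad h^0(-K_X)=\frac{35-g}{4}\quad(p=9).
$$
By (A), $g\leq4$ and $g\leq16$ respectively. So $W:=H^0(X,-K_X)$ has dimension at least 5.

A prime divisor $ih+jl$ other than $E$ and $F$ has integers $i,j\geq0$, with $i+j\geq2$
since $k\neq1$. For $E$ and $F$ we have $i+j=p-1$. Hence every member of $|-K_X|$ is prime.
If two distinct members contained the scheme $E_y$, we would get
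$$
2=E_y\cdot l^2\leq K_X^2\cdot l^2=\frac{p+1}{p-1},
$$
which is false. So the kernel of $W\to H^0(E_y,\OO(1))=\C^4$ has dimension at most 1 for
every $y$. It follows that $\dim W=5$ and that $W\otimes\OO_C\to V$ is surjective. Writing
$v:=\deg V$, we have by (\ref{degV})
$$
(p,g,v)=(5,3,5)\quad\mbox{or}\quad(9,15,11).
$$

Let $D_y\in|-K_X|$ be the member containing $E_y$, and likewise $D'_z$ the member
containing $F_z$. The map $\iota:C\to|-K_X|\simeq\PP^4$, $y\mapsto D_y$, satisfies
$\deg\iota^*\OO(1)=v$, and so does $z\mapsto D'_z$. Let $W'\subset W$ be the span of
$\iota(C)$. Then
$$
V':=(W'\otimes\OO_C)/\iota^*\OO(-1)\subset V
$$
is a subbundle of degree $v$ and rank $\dim W'-1$.

\smallskip
{\it Step 5. The cases $p\in\{5,9\}$, $\delta=4$: conclusion.}

Fix a general $z\in B$ and put $\Gamma:=S_z$. By (A), a component of $\Gamma$ has degree
$p$ or $2p$, and the value of $g$ excludes $p$. So $\Gamma$ is integral, of arithmetic
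genus $(p-1)^2$. The bundle $\mathcal A:=\pi_*\OO_\Gamma(1)$ has rank 4 and degree
$p(4-p)+4(g-1)$, which is 3 or 11 respectively.

By duality $\mathcal A^*\otimes\omega_C=\pi_*\OO_\Gamma(p-3)$. By (B), a quotient line
bundle of $\mathcal A$ has degree at least $2g-2-(p-3)d$, which is $-1$ or $1$
respectively. In both cases
\begin{equation}\label{rankthree}
\mbox{a subsheaf of rank 3 of }\mathcal A\mbox{ has degree at most }v-1.
\end{equation}

Let $\mathcal K$ be the kernel of the restriction $V\to\mathcal A$. It contains the
non-zero section of $V$ given by $D'_z$. Suppose that $\mathcal K$ has rank at least 2.
Since $W$ surjects onto $H^0(F_z,\OO(1))$, the four points of a general fiber of
$\Gamma\to C$ are then collinear, and so they lie on a line of the quadric $F_z$. The
projection of $\Gamma$ along the corresponding ruling has degree at most $p$ and factors
through $C$. So $C$ has gonality at most $p/4$, that is, $p=9$ and $C$ is hyperelliptic.
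But on a hyperelliptic curve of genus 15 no line bundle of degree 11 is globally generated.

Thus $\mathcal K$ is a line bundle, and its degree is the length of $\iota^{-1}(D'_z)$. By
(\ref{rankthree}) this degree is positive. Since $z$ is general, $D'_z$ is then a general
point of $\iota(C)$. So $\deg\mathcal K$ is the degree of $C\to\iota(C)$, which divides the
prime $v$.

If $\deg\mathcal K=v$, then $\iota(C)$ is a line and $\mathcal K=V'$. All members of the
pencil $W'$ then contain $\Gamma$, and hence $F_z$. This contradicts the uniqueness of
$D'_z$.

So $\deg\mathcal K=1$ and $\iota$ is birational onto its image. By Castelnuovo's bound, a
non-planar curve of degree 5 has genus at most 2, and a curve of degree 11 spanning $\PP^4$
has genus at most 12. Therefore $\dim W'\leq3$ if $p=5$, and $\dim W'\leq4$ if $p=9$. The
subsheaf $V'/\mathcal K\subset\mathcal A$ has degree $v-1$ and rank $\dim W'-2$, so its
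slope is at least 4 or 5 respectively. This exceeds $d=p/2$ and contradicts (B).

All the cases in (\ref{cases}) are now excluded.
\end{proof}

{\it Remark.} The Fano condition in Theorem \ref{four} cannot be omitted. The blow-up of
$\PP^3\times\PP^1$ along a line in a fiber $\PP^3$ has two $K$-negative extremal rays of
$(3,1)$-type whose exceptional divisors meet.

\section{Related results}

By \cite{T1} Proposition 2, two smooth blow-ups along curves on a Fano manifold of
dimension at least 4 have disjoint exceptional divisors. This holds for other centres as
well.

\begin{prop}
Let a Fano manifold $X$ of dimension $n$ have two distinct smooth blow-up structures, with
centres of dimensions $a,b\geq1$. If $a+b\leq n-2$, then the exceptional divisors are
disjoint.
\end{prop}

\begin{proof}
Otherwise Lemma \ref{subbundle} gives $F\cdot e=E\cdot f=1$ for lines $e$ and $f$ in the
fibers. Since $E\cdot e=F\cdot f=-1$, this contradicts Lemma \ref{basic}.
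\end{proof}

The limit case $m_0=m$ of Theorem \ref{all} corresponds to contractions of fiber type. For
$a=1$ these are the del Pezzo surface fibrations classified in \cite{T2}.

\begin{prop}
Let $\pi:X\to Y$ be a smooth blow-up with centre $C$ of dimension $a$, where
$1\leq a\leq n-2$. Assume that $X$ is Fano and has an elementary contraction
$\varphi:X\to Z$ with $\dim Z=n-a-1$ and $E$ $\varphi$-ample. Then $Z\simeq\PP^{n-a-1}$,
$\rho(Y)=1$, and $C$ is the complete intersection of $n-a$ linearly equivalent divisors.
\end{prop}

\begin{proof}
Put $b:=\dim Z$, and let $L$ be the pull-back of an ample $\Q$-divisor on $Z$, normalized by
$L\cdot e=1$ for a line $e$ in a fiber of $\pi$. The map $E\to C$ is a $\PP^b$-bundle and
$L^{b+1}\equiv0$, so $-K_{E/C}\equiv(b+1)L$. Steps 1 and 2 of the proof of Theorem
\ref{all} apply with $(X,E,Z)$ in place of $(F,S,B)$, since $X$ is smooth and simply
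connected. They give $E=C\times\PP^b$ and $Z=\PP^b$, whence $\rho(Y)=1$. As in Step 3, the
coordinates of $\PP^b$ give $b+1$ sections of one line bundle on $Y$ which generate the
ideal of $C$.
\end{proof}

We have not treated the problem of the introduction when $n\geq5$ and neither contraction
is a smooth blow-up.

\end{document}
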